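\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{STABILITY OF EXTREMELY SHORT ELECTROMAGNETIC PULSES\\ IN THE TOTAL MAXWELL-BLOCH MODEL}

\bigskip
\textbf{ABSTRACT}
\end{center}

The half-cycle pulse of Bullough and Ahmad is considered in the framework of the total sharp-line Maxwell-Bloch equations, with no envelope, rotating wave or unidirectional approximation. It is proved that this pulse is linearly stable for every amplitude and every density of the medium. Apart from a shift of the pulse and a change of its amplitude, any perturbation of finite energy stays bounded and leaves the pulse. The proof uses a flux identity obtained by continuing the perturbation around a complex pole of the pulse profile. For polarised radiation it is shown that an arbitrarily small imbalance of the sublevel populations can make the pulse unstable.

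\section{Introduction}

When an electromagnetic pulse is as short as the period of an atomic transition, it has neither a carrier nor an envelope, and the field itself must be taken as the unknown. Maimistov \cite{M} has collected the models of such an extremely short pulse (ESP) together with their steady state solutions. The basic one is the hyperbolic secant pulse in a two-level medium, found by Bullough and Ahmad \cite{BA}. Its stability is not examined in \cite{M}.

If the backward wave is dropped, which requires a dilute medium, one obtains the reduced Maxwell-Bloch equations. They are integrable \cite{EGCB}, and the pulse is one of their solitons. The total equations have been studied numerically \cite{CE,KS,N}, and the simulations in \cite{CE} indicate that soliton behaviour breaks down. The evidence for stability in the related Duffing model given in \cite{KMC} is also numerical. We know of no earlier proof of stability for the total Maxwell-Bloch equations in any range of parameters.

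There are two obstacles. The energy in the frame of the pulse is indefinite on the continuous spectrum. For Boussinesq and water waves of small amplitude this was overcome in \cite{PW2,PS} by exponential weights, since those solitary waves outrun all linear waves. The ESP, however, is slower than light. Some linear waves overtake it, and at one frequency they travel with it.

Here we prove linear stability for all values of the parameters (Theorem 1), and an instability with respect to polarisation (Theorem 2). We use the Evans function in the form of Pego and Weinstein \cite{PW1}, exterior products as in \cite{AGJ}, and Kato's idea of deriving local decay from a weighted resolvent bound \cite{K}. Zeros of an Evans function near a branch point are studied in \cite{KSa}, and monodromy has been applied to variational equations of homoclinic orbits in \cite{BY}. The new ingredients are the reduction of Section 3.2 and the second flux identity of Section 3.5.

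\section{Extremely short pulse in resonance medium}

\subsection{Steady state pulse}

Let the atoms have transition frequency $\omega_a$, dipole moment $d$ and concentration $n_A$. We measure time in units of the pulse duration $t_p$ and length in units of $ct_p$, and put
\[
q=2dEt_p/\hbar,\quad a=\omega_at_p,\quad g=8\pi n_Ad^2t_p/\hbar,\quad C=1+a^2 .
\]
With the magnetic field $h$ and the unit Bloch vector $\vec r$, equations (1), (2) of \cite{M} for a sharp line become
\begin{equation}\label{MB}
\begin{gathered}
h_t+q_z=0,\qquad q_t+h_z=-g\,r_{1t},\\
r_{1t}=-ar_2,\qquad r_{2t}=ar_1+qr_3,\qquad r_{3t}=-qr_2 .
\end{gathered}
\end{equation}
The energy density $\frac12(q^2+h^2)+ga(1+r_3)$ is conserved, with flux $qh$. Hereafter $x=t-nz$, $S=\sech x$, $T=\tanh x$, and a prime on a function of $x$ means $d/dx$. The steady state pulse is
\begin{equation}\label{pulse}
q=2S,\quad h=2nS,\quad \vec r=C^{-1}(2aS,\,2ST,\,2S^2-C),\quad n^2=1+ga/C .
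\end{equation}
Its velocity is $1/n$, and the region ahead of it is $x<0$. The pulse belongs to the family $q=2\eta\sech\eta(t-n_\eta z)$, $n_\eta^2=1+ga/(a^2+\eta^2)$. The energy of a member of this family is $\int qh\,dt=8\eta n_\eta$, which has positive derivative in $\eta$.

\subsection{Small perturbations of the scalar ESP}

We write $u=\delta q$, $u_\pm=(\delta q\pm\delta h)/2$ and $\delta\vec r=a\alpha\vec\tau_1+\beta\vec\tau_2$, where
\[
\vec\tau_1=C^{-1}(a^2-1,\,2aT,\,2aS),\qquad \vec\tau_2=C^{-1}(2aT,\,2T^2-C,\,2ST)
\]
form an orthonormal frame orthogonal to $\vec r$. In the coordinates $(t,x)$ the linearised equations for $U=(u_+,u_-,\alpha,\beta)$ are $U_t=LU$, that is,
\begin{equation}\label{lin}
\begin{gathered}
\partial_tu_\pm=\pm(n\mp1)u_\pm'-\tfrac12(n^2-1)j,\qquad j=(C-2T^2)\beta-2a^2T\alpha,\\
\partial_t\alpha=-\alpha'+\beta-2Tu/C,\qquad \partial_t\beta=-\beta'-a^2\alpha+(a^2-1)u/C .
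\end{gathered}
\end{equation}
In the norm $\|U\|^2=\frac12\int(|\delta q|^2+|\delta h|^2+ga|\delta\vec r\,|^2)\,dx$ we have
\begin{equation}\label{en}
\frac{d}{dt}\|U\|^2=-2(n^2-1)\re\int S^2\bar u\beta\,dx .
\end{equation}

Differentiation of the family of pulses with respect to position and to $\eta$ gives two functions $U_1,U_2=O((1+|x|)S)$ with $LU_1=0$ and $LU_2=U_1$. Here $U_1$ is the derivative of the profile (\ref{pulse}), and we have used $dn_\eta/d\eta\ne0$. The variation of the energy,
\[
\mathcal E(U)=\int(q\,\delta q+h\,\delta h+ga\,\delta r_3)\,dx,
\]
has a kernel of size $O(S)$ and satisfies $\mathcal E(LU)=0$. Thus $\mathcal E(U_1)=0$. Since the energy of the pulse increases with $\eta$, we also have $\mathcal E(U_2)\neq0$.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $a>0$ and $g>0$ the operator $L$ has no spectrum in $\re\lambda>0$. Every solution of (\ref{lin}) with $U(0)\in L^2$ can be written as
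\[
U(t)=\xi(t)U_1+\zeta_0U_2+Z(t),\qquad \xi(0)=0,\quad \zeta_0=\mathcal E(U(0))/\mathcal E(U_2),
\]
where, with a constant $K$ depending only on $a$ and $g$,
\begin{equation}\label{main}
\sup_{t\ge0}\|Z(t)\|^2+\int_0^\infty\Big(\|S^{1/2}Z\|^2+|\dot\xi-\zeta_0|^2\Big)dt\le K\|U(0)\|^2 .
\end{equation}
Moreover, $\|S^{1/2}Z(t)\|\to0$ as $t\to\infty$.}

\medskip The proof occupies Sections 3 and 4. The letter $K$ denotes various constants.

\section{Absence of growing modes}

\subsection{Spectral problem}

We introduce
\[
b=\frac{n^2-1}{4n^2}\in(0,\tfrac14),\qquad \lambda=2b\nu,\qquad \Lambda_\pm=\frac\nu2\Big(1\pm\frac1n\Big),
\]
so that $\Lambda_++\Lambda_-=\nu$ and $\Lambda_+\Lambda_-=b\nu^2$. From now on $a$ is fixed, and $b$ replaces $g$ as a parameter. The substitution $U=e^{\lambda(t-x)}y(x)$ turns (\ref{lin}) into a system $y'=\mathcal A(T)y$, namely
\begin{equation}\label{ode}
\begin{gathered}
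u_\pm'=\Lambda_\pm u_\pm\pm\tfrac12(n\pm1)j,\\
\alpha'=\beta-2Tu/C,\qquad \beta'=-a^2\alpha+(a^2-1)u/C .
\end{gathered}
\end{equation}
Both matrices $\mathcal A(\pm1)$ have the characteristic polynomial
\begin{equation}\label{P}
P(s)=(s^2+a^2)(s^2-\nu s+b\nu^2)-Cs^2 .
\end{equation}

\subsection{Reduction to two coupled waves}

Let $\nu\ne0$. The function $p=(a^2-1)\alpha+2T\beta$ satisfies $p'=j$. We pass to the variables
\[
v=\frac{u_+}{\Lambda_+}+\frac{u_-}{\Lambda_-},\quad \varphi=p-u,\quad F=\alpha+\frac{T(\beta+v)}{a^2},\quad B=\frac{C\beta+v}{a^2}.
\]
Since $(n+1)/\Lambda_+=(n-1)/\Lambda_-$, we have $v'=u$, and (\ref{ode}) becomes
\begin{gather*}
F'+TF=B,\qquad B'-2TB=-2F-\varphi,\\
v'+Tv=CF+B'-TB,\qquad \varphi'+\nu v'=b\nu^2v .
\end{gather*}
Put $Y=B'+a^2\nu B-\varphi-\nu v$ and $\tilde F=F+B'-TB$. Using $(\partial+T)(\partial-T)=\partial^2-1$ we find
\begin{gather}
Y'=B''+a^2\nu B'-b\nu^2v,\label{r1}\\
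\tilde F'+T\tilde F=B'',\qquad v'+Tv=C\tilde F-a^2(B'-TB),\label{r2}\\
2\tilde F-\nu v=Y-a^2\nu B,\qquad C\nu\tilde F-2b\nu^2v=Y'-TY .\label{r3}
\end{gather}
The last equality results from applying $\partial+T$ to the preceding one. Equations (\ref{r3}) determine $\tilde F$ and $v$; in particular,
\[
(C-4b)\nu^2v=2(Y'-TY)-C\nu(Y-a^2\nu B).
\]
We substitute this into (\ref{r1}). We also apply $\partial+T$ to the second equation in (\ref{r3}) and simplify by (\ref{r1})--(\ref{r3}). With
\[
\theta=\frac b{C-4b},\qquad \varkappa=a\sqrt{C-4b},\qquad X=\varkappa\nu B,
\]
the two resulting equations are
\begin{equation}\label{nf}
M(\partial,T)\begin{pmatrix}X\\Y\end{pmatrix}=0,\qquad
M(s,T)=\begin{pmatrix}m_1&-\varkappa\nu(\ell-2\theta T)\\ \varkappa\nu(\ell+2\theta T)&m_2\end{pmatrix},
\end{equation}
where
\begin{gather*}
m_1=s^2+a^2\nu s-\theta a^2C\nu^2,\qquad m_2=s^2-C\nu s+bC\nu^2-1,\\
\ell=(1+2\theta)s-\theta C\nu .
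\end{gather*}
Expansion gives $\det M(s,\pm1)=P(s)$.

The map from $(u_+,u_-,\alpha,\beta)$ to $(X,Y,X',Y')$ and its inverse are polynomial in $T$ and continuous in $\nu\neq0$. In the new variables the system reads
\begin{equation}\label{first}
y'=(A_0+TA_1)y,\qquad A_1(X,Y,X',Y')=-2\theta\varkappa\nu\,(0,0,Y,X).
\end{equation}
The essential property is $A_1^2=0$. The system (\ref{first}) also makes sense for $\nu=0$ and for $b=0$, and then it has constant coefficients.

\subsection{Dispersion relation}

Let $0\le b<1/4$ and $\re\nu>0$. We claim that \emph{exactly one root $s_1$ of $P$ has $\re s>\re\lambda$, and for $b>0$ the others have $\re s<\re\lambda$.} For $b>0$ the equation $P=0$ is equivalent to
\[
(1-4b)s+\frac{4bCs}{s^2+a^2}-\frac{(s-\lambda)^2}{s}=0 .
\]
If $\re s=\re\lambda>0$, the left side has positive real part, so no root lies on this line. For large real $\nu$ the roots are $\Lambda_\pm+o(\nu)$ and two roots $o(\nu)$, while $\Lambda_-<\lambda<\Lambda_+$. This proves the claim for $b>0$. For $b=0$ we have $P=s(s^3-\nu s^2-s-a^2\nu)$. The cubic has no imaginary roots, and for large real $\nu$ its roots are $\nu+O(1)$ and $\pm ia-C/(2\nu)+O(\nu^{-2})$. The claim follows again.

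At $\nu=0$ the roots are $s_1=1$, $0$, $0$, $-1$. On the rest of the imaginary axis it suffices, by conjugation, to consider $\nu=i\mu$ with $\mu>0$. Put $s=ik$ and
\[
\Pi(k)=P(ik)=k^2(k^2+1)-\mu(k^2-a^2)(k-b\mu).
\]
By Descartes' rule and the signs of $\Pi(-a)$ and $\Pi(0)$, there is one negative root $k_3$, which is simple and lies in $(-a,0)$. By monotonicity there is one simple root $k_4$ in $(0,\min(a,b\mu))$; for $b=0$ it is $k_4=0$. The remaining roots $k_1,k_2$ are either complex conjugate or larger than $a$.

For $k=\kappa\mu>a$ we have
\[
\frac{\Pi}{\mu^2(k^2-a^2)}=\kappa^2-\kappa+b+\frac{C\kappa^2}{\kappa^2\mu^2-a^2}.
\]
This has negative derivative in $\mu$ at fixed $\kappa$. It is positive for $\mu\le a$, and negative at $\kappa=1/2$ for large $\mu$. Hence there is a single \emph{threshold} $\mu_*(b)$, continuous in $b$, at which $k_1=k_2$, and $\Delta=(k_1-k_2)^2$ has $\partial_\mu\Delta>0$ there. In the \emph{band} $\mu>\mu_*$ we label the roots so that $k_1>k_2>a$. In the \emph{gap} $\mu<\mu_*$ we take $\im k_1<0$ and $k_2=\bar k_1$. In the gap and at the threshold $\re k_1=(\mu-k_3-k_4)/2>b\mu$. In all cases, therefore,
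\begin{equation}\label{order}
k_3<k_4<\re k_2\le\re k_1 .
\end{equation}

The root $s_1$ extends continuously to the axis, jointly in $(\nu,b)$, with value $ik_1$. This is clear in the gap. In the band write the dispersion relation as $f(k)-\mu k+b\mu^2=0$, where $f=k^2+Ck^2/(k^2-a^2)$. Then
\[
(f_k-\mu)\Big(\frac{dk_1}{d\mu}-2b\Big)=k_1-2bf_k>0,\qquad f_k-\mu>0,
\]
since $f_k<2k$ and $k_1$ is the largest root. So it is $ik_1$ that moves into the region $\re s>\re\lambda$ when $\re\nu>0$. Near the threshold, $\mu=-i\nu$ gives $\im\Delta\le-\re\nu/K$. Thus $|\im\sqrt\Delta|\gg\re\nu$, while $k_1+k_2$, $k_3$ and $k_4$ have imaginary parts $O(\re\nu)$. Hence $s_1$ is one of the merging pair, and
\begin{equation}\label{quad}
k_1-k_2\ \text{lies in the closed fourth quadrant near the threshold.}
\end{equation}
We write $s_j=ik_j$.

Finally, $m_1(s_1)\ne0$ throughout $\re\nu\ge0$. The zeros of $m_1$ have real $s/\nu\le2b$, because $m_1=b\nu^2[4b+a^2-4a^2\theta]$ at $s=2b\nu$ and $4\theta<1$. This settles the case $\re s_1>0$. At a real root $k$ of $\Pi$, with $k\neq0$,
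\begin{equation}\label{signs}
m_1m_2=-\varkappa^2\mu^2(|\ell|^2+4\theta^2)<0,\qquad m_2=\frac{a^2(k^2+1)^2}{k^2-a^2},
\end{equation}
which settles the remaining case.

\subsection{Evans function}

Fix $\epsilon=1/10$. We use the following consequence of Gronwall's inequality. Suppose that the matrix of a linear system approaches its limits $N_\pm$ as $O(e^{-2|x|})$, and that $\|e^{N_\pm x}\|\le Ke^{\epsilon x}$ for $x\ge0$. Then its propagator from $x'$ to $x\ge x'$ is bounded by $Ke^{\epsilon(x-x')}$.

Since $s_1$ has the largest real part among the roots, this applies to (\ref{ode}) and (\ref{first}) after subtraction of $s_1$. The usual Volterra equations then define a solution $y=e^{s_1x}\hat y$ and a row solution $e^{-s_1x}\hat z$ of the adjoint system. Here $\hat y$ tends to a right eigenvector as $x\to-\infty$, and $\hat z$ tends to a left eigenvector as $x\to+\infty$. Each is bounded on the half-line where it is normalised, and $O(e^{\epsilon|x|})$ on the other. The product $\hat z\hat y$ is constant. For $b>0$ and $\re\nu>0$ it vanishes exactly when $\lambda$ is an eigenvalue of $L$.

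For (\ref{first}) we normalise the right eigenvectors at $T=\pm1$ by $Y=1$:
\[
e_\pm(s)=(\phi_\pm,s\phi_\pm),\qquad \phi_\pm=\big(\varkappa\nu(\ell\mp2\theta)/m_1,\ 1\big).
\]
We normalise the left eigenvector $l$ at $T=1$ by making its last component equal to $1$. It is built from the left null vector $\psi=(-\varkappa\nu(\ell+2\theta)/m_1,1)$ of $M(s_1,1)$. Since $\psi M\phi_+=P/m_1$, we have
\[
l\,e_+(s_1)=\psi\,(\partial_sM)\,\phi_+=\partial_sP(s_1)/m_1(s_1).
\]
The function $D=i\hat z\hat y$ is analytic for $\re\nu>0$ and continuous for $\re\nu\ge0$, $0\le b<1/4$. If $b=0$ or $\nu=0$, then
\begin{equation}\label{D0}
D=\sigma(k_1),\qquad \sigma(k)=\partial_k\Pi(k)/m_1(ik).
\end{equation}
This vanishes only at the thresholds $\nu=\pm i\mu_*(0)$.

For the original system (\ref{ode}) we use unit eigenvectors and write $\mathcal D=\hat z\hat y$. By Section 3.2, $|\mathcal D|$ is $|D|$ times a continuous positive factor when $b>0$ and $\nu\ne0$. We now show that, for each $b_0<1/4$,
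\begin{equation}\label{large}
|\mathcal D|=1+O(1/|\nu|)\quad\text{uniformly for }\re\nu\ge0,\ 0<b\le b_0 .
\end{equation}

We have $\mathcal A=\diag(\Lambda_+,\Lambda_-,0,0)+\mathcal B(T)$, where $\mathcal B$ is a bounded polynomial independent of $\nu$ and $\mathcal B_{11}=0$. The anti-Hermitian part of $e^{-i\arg\nu}\mathcal A(\pm1)$ is therefore bounded. Hence the off-diagonal entries in the Schur triangular form of $\mathcal A(\pm1)$ are bounded. It follows that
\[
\|e^{(\mathcal A(\pm1)-s_1)x}\|\le K(1+x)^3,\qquad x\ge0,
\]
so the bounds on $\hat y$ and $\hat z$ are uniform in $\nu$ and $b$.

For large $|\nu|$ the matrix $\mathcal A(T)$ has a simple eigenvalue $s(T)=\Lambda_++O(1/|\nu|)$. Its left eigenvector $l(T)$ and its right eigenvector equal $(1,0,0,0)+O(1/|\nu|)$. These estimates hold for complex $|T|\le2$, so the $T$-derivatives are $O(1/|\nu|)$. By continuity from large real $\nu$ we have $s(\pm1)=s_1$. Consequently
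\[
(l\hat y)'=\big[S^2\partial_Tl+(s(T)-s_1)l\big]\hat y=O(S^2e^{\epsilon|x|}/|\nu|),
\]
and integration gives (\ref{large}).

\subsection{Two flux identities}

Let $b>0$ and $\nu=i\mu$, $\mu>0$. Differentiation shows that (\ref{nf}) conserves
\begin{equation}\label{J}
\begin{split}
J={}&2\im(\bar XX')-2\im(\bar YY')+a^2\mu|X|^2+C\mu|Y|^2\\
&-2\varkappa\mu(1+2\theta)\re(\bar XY).
\end{split}
\end{equation}
This remains true if $T(x)$ is replaced by any real function.

The matrix $H(k)=\diag(-1,1)M(ik,\pm1)$ is Hermitian for real $k$, and $H\phi_\pm=(0,\Pi/m_1)$. The sesquilinear form of $J$ on the eigenvectors for two roots $\tilde k$ and $k$ is the divided difference of $H$ between $\bar{\tilde k}$ and $k$, taken between the corresponding vectors $\phi_\pm$. It therefore vanishes unless $\tilde k=\bar k$, and in that case it equals $\sigma(k)$. Put $\sigma_j=\sigma(k_j)$. From (\ref{signs}),
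\begin{equation}\label{sig}
\sigma_3<0<\sigma_4,\qquad\text{and in the band}\quad\sigma_1<0<\sigma_2 .
\end{equation}
At the threshold $\sigma_1=\sigma_2=0$.

The method of Frobenius gives
\[
y=e^{s_1x}G(e^{2x}),\qquad G(0)=e_-(s_1),
\]
with $G$ analytic in the plane cut along $(-\infty,-1]$. It also gives solutions
\[
y_j=e^{s_jx}G_j(e^{-2x}),\qquad G_j(0)=e_+(s_j),
\]
with $G_j$ analytic in the unit disc. The series for $y_2,y_3,y_4$ always exist, since by (\ref{order}) no number $s_j-2m$, $m\ge1$, is a root. These three solutions span the space annihilated by $\hat z$. If $0<|s_1-s_2|<2$, or in the band, $y_1$ exists too. Thus
\begin{equation}\label{exp}
y=\sum_jc_jy_j
\end{equation}
in two situations: when $y_1$ exists and $s_1\neq s_2$, in which case $D=\sigma_1c_1$; and when $D=0$, in which case the term $j=1$ is absent. The first identity is the equality of the values of $J$ on $y$ at $x=\pm\infty$.

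To obtain the second, consider the jump across the cut,
\[
\tilde y(x)=e^{s_1x}\big[G(-e^{2x}+i0)-G(-e^{2x}-i0)\big],\qquad x>0 .
\]
Both terms solve (\ref{first}) with $T$ replaced by $\coth x$. They are the continuations, on the two sides of $x=0$, of the single solution $e^{s_1x}G(-e^{2x})$ defined for $x<0$. The point $x=0$ is a regular singular point with residue $A_1$, and $A_1^2=0$. Hence that solution has the form
\[
\Phi(x)\big(I+A_1\log(-x)\big)c_0,
\]
where $\Phi$ is analytic, $\Phi(0)=I$, and $c_0$ is a constant vector. It follows that
\begin{equation}\label{jump}
\tilde y(x)=\pm2\pi i\,\Phi(x)A_1c_0 .
\end{equation}

So $\tilde y$ is regular at $x=0$, and by (\ref{first}) its components $X$ and $Y$ vanish there. Every term of (\ref{J}) contains $X$ or $Y$ undifferentiated. Therefore \emph{the flux of $\tilde y$ is zero}. On the other hand, (\ref{exp}) gives
\[
\tilde y=2i\sum_{j\ne1}c_j\sin\frac{\pi(s_j-s_1)}2\;e^{s_jx}G_j(-e^{-2x}).
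\]
Letting $x\to+\infty$ we obtain
\begin{equation}\label{second}
\sum_{j\neq1,\ k_j\ \mathrm{real}}w_j\sigma_j|c_j|^2=0,\qquad w_j=\Big|\sinh\frac{\pi(k_j-k_1)}2\Big|^2 .
\end{equation}
By (\ref{order}), $w_3>w_4>0$, and in the band also $w_3>w_2$. Thus the only wave of negative flux in (\ref{second}) has the largest weight.

We can now prove that
\begin{equation}\label{axis}
D(i\mu)\ne0\quad\text{for all real }\mu\text{ and all }0<b<1/4 .
\end{equation}
The case $\mu=0$ is covered by (\ref{D0}).

In the band the first identity is $\sigma_1=\sum_j\sigma_j|c_j|^2$. Subtracting (\ref{second}) divided by $w_3$, we find
\begin{equation}\label{band}
|\sigma_1|\,(|c_1|^2-1)=\sum_{j=2,4}\sigma_j\Big(1-\frac{w_j}{w_3}\Big)|c_j|^2\ge0 .
\end{equation}
Hence $|c_1|\ge1$ and $D\ne0$.

In the gap or at the threshold, suppose that $D=0$. The two identities become
\[
\sigma_3|c_3|^2+\sigma_4|c_4|^2=0,\qquad w_3\sigma_3|c_3|^2+w_4\sigma_4|c_4|^2=0 .
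\]
Thus $c_3=c_4=0$ and $y=c_2y_2$. If $\sin\frac\pi2(s_2-s_1)=0$, then $\tilde y=0$. Otherwise $e^{s_1x}G(-e^{2x}+i0)$ is a constant multiple of $\tilde y$. It then has no logarithm at $x=0$, so $A_1c_0=0$ and again $\tilde y=0$.

In both cases $G$ is entire. It is bounded at infinity, because $y=c_2y_2$ and $\re s_2\le\re s_1$. By Liouville's theorem $G$ is constant, and (\ref{first}) gives $A_1e_-(s_1)=0$. This is impossible, since $\theta\nu\neq0$ and $e_-$ has $Y=1$. So (\ref{axis}) is proved.

\subsection{Number of unstable eigenvalues}

By (\ref{large}), (\ref{axis}) and the argument principle, the number of zeros of $D$ in $\re\nu>0$ does not depend on $b\in(0,1/4)$. We compute it for small $b$. By (\ref{D0}) and (\ref{large}), these zeros can only lie near the thresholds. It suffices to consider the half-disc
\[
\Omega=\{|\nu-i\mu_*(0)|<\varrho,\ \re\nu>0\}
\]
with a small fixed radius $\varrho$. We show that $D$ omits the ray $[0,\infty)$ on $\partial\Omega$.

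On the semicircle, for $b=0$,
\[
D=(k_1-k_2)(k_1-k_3)(k_1-k_4)/m_1 .
\]
At the threshold $m_1<0$ by (\ref{signs}). By (\ref{quad}), $D$ is non-zero with argument close to $[\pi/2,\pi]$. This persists for small $b$.

On the diameter all $|\re s_j|$ are small. Hence $\lim_{x\to+\infty}e^{-(A_0+A_1)x}y$ exists and is continuous in $(\mu,b)$. Let $\Gamma$ be the $Y$-component of its spectral projection onto the pair $s_1,s_2$. Then $\Gamma$ is continuous, $\Gamma=c_1+c_2$ for $\mu\ne\mu_*(b)$, and $\Gamma\to1$ uniformly as $b\to0$. We claim that
\begin{equation}\label{key}
\re(D\bar\Gamma)\le K|D|^2,
\end{equation}
with $K$ independent of small $\varrho$ and small $b>0$.

In the gap the two identities give
\[
2\re(D\bar c_2)=-\sigma_3|c_3|^2-\sigma_4|c_4|^2=-\sigma_4(1-w_4/w_3)|c_4|^2\le0 .
\]
Since $\Gamma=c_2+D/\sigma_1$, we get $\re(D\bar\Gamma)\le|D|^2\re(1/\sigma_1)$. The last factor is bounded, because $1/\sigma_1$ is a real-analytic function of $k_1$ divided by $2i\im k_1$.

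In the band put $\delta=k_1-k_2$. Then $|\sigma_1|$ is comparable to $\delta$, $\sigma_2/|\sigma_1|=1+O(\delta)$ and $w_2/w_3=O(\delta^2)$. So (\ref{band}) implies $|c_1|^2\ge(1-K\delta)|\Gamma-c_1|^2$, whence $-\re(c_1\bar\Gamma)\le K\delta|c_1|^2$. Multiplication by $|\sigma_1|$ gives (\ref{key}). At the threshold (\ref{key}) holds by continuity.

On the diameter $|D|\le K\sqrt\varrho+o(1)$ as $b\to0$. Choosing first $\varrho$ and then $b$ small, we see that (\ref{key}) excludes $D>0$, while (\ref{axis}) excludes $D=0$. The winding number of $D$ along $\partial\Omega$ is therefore zero. We conclude that
\begin{equation}\label{nozero}
D(\nu)\neq0\quad\text{for all }\re\nu\ge0,\ a>0,\ 0<b<1/4 .
\end{equation}

\section{Evolution of perturbations of finite energy}

\subsection{Bound for the resolvent}

Now $a$ and $g$ are fixed. The equation $(\lambda-L)U=S^{1/2}f$ is equivalent to
\[
U'=(\mathcal A-\lambda)U+\tilde f,\qquad \tilde f=\diag\Big(\frac{-1}{n-1},\frac1{n+1},1,1\Big)S^{1/2}f .
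\]
For $\re\lambda>0$ both limiting matrices are hyperbolic, with one unstable direction each. The operator $\lambda-L$ is therefore Fredholm of index zero \cite{Pa}, and by (\ref{nozero}) it is invertible. This proves the first assertion of Theorem 1.

Introduce the antisymmetric matrix $W=\hat y\wedge U=\hat yU^{\top}-U\hat y^{\top}$. Then
\begin{gather*}
(\hat zU)'=(s_1-\lambda)\hat zU+\hat z\tilde f,\\
W'=\mathcal AW+W\mathcal A^{\top}-(s_1+\lambda)W+\hat y\wedge\tilde f,\\
\mathcal D\,U=(\hat zU)\,\hat y+(\hat zW)^{\top}.
\end{gather*}
The first equation is integrated from $+\infty$. Since $\re(s_1-\lambda)>0$, this gives $|\hat zU|\le K\|f\|$.

The second is integrated from $-\infty$. Its limiting exponents $s_i+s_j-s_1-\lambda$, $i\ne j$, have negative real parts. In the Schur bases of Section 3.4 its limiting matrices are triangular, with bounded off-diagonal entries. So the Gronwall estimate applies uniformly in $\lambda$, and $|W|\le Ke^{\epsilon|x|}\|f\|$. The third equation now gives
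\begin{equation}\label{res}
|U(x)|\le Ke^{2\epsilon|x|}\|f\|/|\mathcal D|.
\end{equation}
By (\ref{large}) and (\ref{nozero}), $S^{1/2}(\lambda-L)^{-1}S^{1/2}$ is uniformly bounded for $\re\lambda>0$ outside any neighbourhood of $\lambda=0$.

Near $\lambda=0$ the root $s_1$ is simple and close to $1$, and we may choose the eigenvectors analytically. The same integrals then continue $U$ meromorphically to a full disc about the origin. On a small circle they give $U=O(e^{2\epsilon x})$ for $x>0$ and $U=O(e^{(1/2-\epsilon)x})$ for $x<0$. The Laurent coefficients $U^{(m)}$ inherit these bounds, and $LU^{(m)}=U^{(m-1)}$ for $m<0$.

Every solution of $LU=0$ that decays exponentially at $-\infty$ is a multiple of $U_1$. If the pole has order $m\ge2$, then
\[
U^{(-m)}=c\,U_1,\qquad U^{(1-m)}=c\,U_2+\tilde c\,U_1,\qquad c\ne0 .
\]
For $m\ge3$ we would obtain $c\,\mathcal E(U_2)=\mathcal E(LU^{(2-m)})=0$, which is false. Hence $m\le2$, and
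\begin{equation}\label{laurent}
(\lambda-L)^{-1}S^{1/2}f=\pi_2(f)\Big(\frac{U_1}{\lambda^2}+\frac{U_2}\lambda\Big)+\pi_1(f)\frac{U_1}\lambda+R(\lambda)f .
\end{equation}
Here $\pi_1,\pi_2$ are bounded functionals, and $S^{1/2}R(\lambda)$ is analytic and uniformly bounded in $\re\lambda>0$.

\subsection{Decay near the pulse}

Let $U^d$ solve the damped problem $U^d_t=(L-K_0S)U^d$ with $U^d(0)=U(0)$. For large $K_0$, identity (\ref{en}) gives
\[
\sup_t\|U^d\|^2+\int_0^\infty\|S^{1/2}U^d\|^2dt\le K\|U(0)\|^2 .
\]
The difference $U-U^d$ solves (\ref{lin}) with zero initial data and the source $S^{1/2}f$, where $f=K_0S^{1/2}U^d$. Define
\[
\dot\zeta=\pi_2(f),\quad \dot\xi=\zeta+\pi_1(f),\quad \zeta(0)=\xi(0)=0,\quad Z_0=U-U^d-\xi U_1-\zeta U_2 .
\]
By (\ref{laurent}), the Laplace transform of $Z_0$ is $R(\lambda)$ applied to that of $f$. The Paley-Wiener theorem yields
\[
\int_0^\infty\|S^{1/2}Z_0\|^2dt\le K\int_0^\infty\|f\|^2dt\le K\|U(0)\|^2 .
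\]
Moreover,
\[
\partial_tZ_0=LZ_0+S^{1/2}f-\pi_1(f)U_1-\pi_2(f)U_2 ,
\]
so (\ref{en}) gives $\frac d{dt}\|Z_0\|^2\le K(\|S^{1/2}Z_0\|^2+\|f\|^2)$. Thus $\|Z_0\|\le K\|U(0)\|$.

Conservation of $\mathcal E(U)$ shows that
\[
\zeta-\zeta_0=-\mathcal E(U^d+Z_0)/\mathcal E(U_2).
\]
This function is bounded and square integrable in time, with both norms at most $K\|U(0)\|$. Taking $Z=U^d+Z_0+(\zeta-\zeta_0)U_2$, we obtain (\ref{main}).

Finally, $Z_t=LZ-(\dot\xi-\zeta_0)U_1$ and $|S'|\le S$. By (\ref{main}), both $\|S^{1/2}Z\|^2$ and its time derivative are integrable, so it tends to zero. This completes the proof of Theorem 1.

\section{Instability of the ESP of polarised radiation}

Consider the degenerate medium of Section 2.2 of \cite{M}, with a ground state $0$ and excited sublevels $1$ and $2$. We write its equations in the Hamiltonian form
\begin{gather*}
i\rho_t=[\mathcal H,\rho],\qquad \mathcal H=\sum_{m=1,2}\Big(a|m\rangle\langle m|-\frac{q_m}2\big(|0\rangle\langle m|+|m\rangle\langle0|\big)\Big),\\
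(\partial_z^2-\partial_t^2)q_m=g\,\partial_t^2(\rho_{0m}+\rho_{m0}).
\end{gather*}
Ahead of the pulse let $\rho$ be diagonal, with population differences $N_m=\rho_{00}-\rho_{mm}>0$. Then $q_1=2S$, $q_2=0$ is a solution, where now $n^2=1+gaN_1/C$. On this solution
\[
\rho_{00}-\rho_{22}=N_2-N_1S^2/C,\qquad \rho_{10}=N_1S(a-iT)/C .
\]

\medskip\noindent\textbf{Theorem 2.} \emph{If
\[
\frac{a^2}{1+a^2}<\frac{N_2}{N_1}<1,
\]
then the linearisation about this pulse has a positive eigenvalue. Its eigenfunction is exponentially localised and has the orthogonal polarisation.}

\medskip To prove this, put $q_2=u$, $\rho_{02}=\chi_1+i\chi_2$ and $\rho_{12}=\chi_3+i\chi_4$. These perturbations decouple from the others. After the substitution of Section 3.1 they obey
\begin{align*}
\chi_1'&=-a\chi_2-S\chi_4,&\chi_2'&=a\chi_1+S\chi_3-\tfrac12u(N_2-N_1S^2/C),\\
\chi_3'&=-S\chi_2-\tfrac12uN_1ST/C,&\chi_4'&=S\chi_1-\tfrac12uN_1aS/C .
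\end{align*}
The quantity $a\chi_3-T\chi_4-S\chi_1$ is constant, and we set it equal to zero. With $p=2C\chi_1/(aN_1)$ and $\gamma=N_2/N_1$, the problem reduces to
\begin{equation}\label{cross}
p''+(a^2+2S^2)p=\gamma Cu,\qquad u_\pm'=\Lambda_\pm u_\pm\pm\tfrac12(n\pm1)p' .
\end{equation}
Conversely, given a solution of (\ref{cross}), we recover $\chi_4$ by integration from $-\infty$, and then $\chi_3$ and $\chi_2$ algebraically.

The characteristic polynomial of (\ref{cross}) is (\ref{P}) with the last term multiplied by $\gamma$. For $\nu>0$ the argument of Section 3.3 gives one real root $s_1>\lambda$ and three roots with $\re s<\lambda$. At $\nu=0$ the dominant root is $s_0=(\gamma C-a^2)^{1/2}$, and the hypothesis says that $0<s_0<1$.

The limiting matrices at $\pm\infty$ coincide. We may therefore define a real continuous function $D_\perp$ on $\nu\ge0$ by $\hat y(+\infty)=D_\perp\hat y(-\infty)$. The proof of (\ref{large}) applies without change and gives $D_\perp\to1$ as $\nu\to+\infty$. At $\nu=0$ we have $u=p=(s_0-T)e^{s_0x}$, so
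\[
D_\perp(0)=\frac{s_0-1}{s_0+1}<0 .
\]
Hence $D_\perp$ vanishes at some $\nu>0$. For this value $e^{-\lambda x}y$ and all $e^{-\lambda x}\chi_m$ decay exponentially at both ends, and $\lambda=2b\nu>0$ is the required eigenvalue.

\section{Conclusion}

We have shown that the half-cycle pulse of the total Maxwell-Bloch equations is linearly stable, however short it is and however dense the medium. A perturbation of finite energy shifts the pulse and changes its amplitude, and the remainder is radiated away. Neither integrability nor a small amplitude is required. In a degenerate medium, a pulse on the transition with the slightly larger population difference is unstable to the other polarisation.

Both results concern linearised plane waves in a medium with a sharp line and without relaxation. Non-linear stability, inhomogeneous broadening and transverse perturbations have not been treated here. The polarisation problem outside the interval of Theorem 2 also remains open.

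\end{document}
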